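\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\proofstart}{\noindent{\bf Proof.} }
\newcommand{\proofend}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf On the orbits and the groups of the Kolakoski automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Let $q$ be a positive even integer and $j\geq 1$. If the word $1^{2^j}$ is run-length expanded $2j$ times over $\{1,q\}$, always beginning with $1$, then the result has odd length. If $p$ is odd, the automaton which governs $n$-fold expansion over $\{p,q\}$ has a transformation group of order $2^{\lceil (2^n+3n)/6\rceil}$, and up to conjugacy this group does not depend on $p$ and $q$. This proves conjectures of Shen and of MacAulay.

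\section{Introduction}

Given a word over $\{1,2\}$, can one predict the parity of the lengths of its successive run-length expansions? The question comes from the Kolakoski sequence $1221121221\cdots$ \cite{Ol,Ko}, which is equal to its own sequence of run lengths. The parity of the length of one block decides which letter begins the expansion of the next.

Let $A=\{p,q\}$ consist of two positive integers, with $p$ odd and $q$ even. For a word $w$ over $A$ and $x\in A$, let $E(w,x)$ be the word over $A$ which begins with $x$ and whose run lengths are the letters of $w$. For $t=t_1\cdots t_n$, let $E(w,t)$ be the result of $n$ such expansions, with first letters $t_1,\ldots,t_n$. Then
\[
E(ww',t)=E(w,t)\,E(w',t\cdot w),
\]
where the $i$-th letter of $t\cdot w$ is the opposite of the last letter of $E(w,t_1\cdots t_i)$. The maps $t\mapsto t\cdot w$ are permutations of $A^n$. They are the transitions of the $n$-th {\it Kolakoski automaton}, and they form a group $K_n=K_n^{p,q}$. Closely related graphs underlie Chv\'atal's bounds \cite{Ch} on the letter frequencies of the Kolakoski sequence. The automata also make sense when $p$ or $q$ is not positive (Section~\ref{defs}).

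In 2017 Shen \cite{Sh} proved the following: {\it every orbit of $t\mapsto t\cdot w$ on $A^n$ has length dividing $2^{\lceil n/2\rceil}$.} He conjectured that certain explicit states attain this bound (Conjectures 3.4 and 3.7 of \cite{Sh}). For $\{1,2\}$ this had first been observed by Yongyi Chen. We prove both conjectures.

\begin{theo}\label{shen}
Let $q$ be an even integer and $j\geq 1$.
\begin{enumerate}
\item Over $\{1,q\}$, the orbit of the word $1^{2j-1}$ under $t\mapsto t\cdot 1$ has length $2^j$. If $q>0$, the word $E(1^{2^j},1^{2j})$ has odd length.
\item Over $\{-1,q\}$, the two alternating words of length $2j-1$ lie on one orbit of $t\mapsto t\cdot(-1)$, and this orbit has length $2^j$.
\end{enumerate}
\end{theo}

Shen checked these statements by computer for $j\leq 13$, and the first one for $q=2$ and $j\leq 23$. In 2026 MacAulay \cite{Ma} proved that orbits of maximal length exist, but left open whether one of them passes through $1^{2j-1}$. We locate such an orbit by means of a reflection symmetry. The argument applies to every alphabet of mixed parity and to a large class of products of two palindromes (Proposition~\ref{pal}).

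Section~\ref{defs} contains the definitions. In Section~\ref{group} we determine the group $K_n$. MacAulay constructed an explicit group $J_n$ containing $K_n$ and conjectured that the two are equal (Conjecture 1 of \cite{Ma}). He checked this for $n\leq 12$ over $\{1,2\}$ and $\{2,3\}$.

\begin{theo}\label{mac}
Let $p$ be odd, $q$ even and $n\geq 1$. The group $K_n^{p,q}$ has order $2^{\lceil (2^n+3n)/6\rceil}$. In particular $K_n=J_n$ when $p$ and $q$ are positive. Up to conjugacy by an automorphism of the binary tree, $K_n^{p,q}$ does not depend on $p$ and $q$.
\end{theo}

In other words, as $w$ ranges over all words, the parities of the $2^n-1$ lengths $|E(w,t)|$, $|t|<n$, form exactly $2^{\lceil (2^n+3n)/6\rceil}$ patterns. We deduce that the inverse limit of the groups $K_n$ is weakly regular branch, as was suggested in \cite{Ma}.

In Section~\ref{odd} we attach an orbit and an infinite sequence to each word of odd length and odd sum. Section~\ref{palin} deals with palindromes. It includes a remark on the weak Keane conjecture of \cite{MWW} and ends with the proof of Theorem~\ref{shen}. We do not settle Keane's question \cite{Ke} on the frequencies in the Kolakoski sequence itself.

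\section{Definitions, notation and background}\label{defs}

\subsection{Words and the free group}

From now on $p$ is an odd integer and $q$ an even integer, of any sign, and $A=\{p,q\}$. For $x\in A$ we put $\bar x=p+q-x$. For $t\in A^*$ the word $\bar t$ is obtained by complementing each letter. The empty word is $\epsilon$.

Let $F$ be the free group on two generators $[p]$ and $[q]$. When a word $w_1\cdots w_m$ is used as an input, we identify it with $[w_1]\cdots[w_m]\in F$. The {\it length} and the {\it sum} are the homomorphisms $\ell,s:F\to\ZZ$ given by
\[
\ell([x])=1,\qquad s([x])=x .
\]
We write $w\mapsto\bar w$ for the automorphism of $F$ which exchanges the two generators. It satisfies $\ell(\bar w)=\ell(w)$ and $s(w)+s(\bar w)=(p+q)\ell(w)$.

\subsection{Expansions}

The group $F$ acts on $A$ on the right: $x\cdot w$ is $x$ if $\ell(w)$ is even, and $\bar x$ otherwise. A {\it cocycle} is a map $f$ from $F\times A$ to a group such that
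\[
f(vw,x)=f(v,x)\,f(w,x\cdot v).
\]
Since $F$ is free, the values $f([y],x)$ can be chosen arbitrarily and determine $f$. Let $E:F\times A\to F$ be the cocycle with
\[
E([y],x)=[x]^y .
\]
We extend $E$ and the action to $t\in A^*$ by $E(w,\epsilon)=w$, $\epsilon\cdot w=\epsilon$ and
\[
E(w,xt)=E(E(w,x),t),\qquad (xt)\cdot w=(x\cdot w)\,\bigl(t\cdot E(w,x)\bigr).
\]
By induction on $|t|$, this is a right action of $F$ on each $A^n$, and
\begin{align}
E(vw,t)&=E(v,t)\,E(w,t\cdot v), & E(w^{-1},t\cdot w)&=E(w,t)^{-1}, \label{coc}\\
E(w,tt')&=E(E(w,t),t'), & (tt')\cdot w&=(t\cdot w)\,\bigl(t'\cdot E(w,t)\bigr). \label{sec}
\end{align}
In particular, {\it $w$ changes the letter $t_{i+1}$ of $t$ if and only if $\ell(E(w,t_1\cdots t_i))$ is odd.}

For words over positive letters these are the objects of the introduction. In Shen's notation $E(w,t)$ is $E_{p,q}(w,t)$ and $t\cdot w$ is $C_{p,q}(w,t)$. For non-positive letters he defines $C_{p,q}$ by the same recursion as above.

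\begin{lemma}\label{basic}
For all $w\in F$ and $x\in A$:
\begin{enumerate}
\item $E(w,\bar x)=\overline{E(w,x)}$;
\item $\ell(E(w,x))=s(w)$;
\item $s(E(w,p))+s(E(w,q))=(p+q)\,s(w)$.
\end{enumerate}
\end{lemma}
\proofstart In 1 and 2 both sides are cocycles, and they agree on the generators. Then 3 follows from $s(u)+s(\bar u)=(p+q)\ell(u)$ with $u=E(w,p)$.\proofend

The next lemma is Shen's bound (Proposition 3.3 of \cite{Sh}).

\begin{lemma}\label{bound}
For all $w\in F$ and $j\geq 0$, the element $w^{2^j}$ acts trivially on $A^{2j}$.
\end{lemma}
\proofstart A square has even length and even sum, so it acts trivially on $A^2$. Suppose that $u$ acts trivially on $A^{2j}$. Then $E(u^2,t)=E(u,t)^2$ for every $t\in A^{2j}$, and by (\ref{sec}) $u^2$ acts trivially on $A^{2j+2}$.\proofend

\subsection{Automorphisms of the binary tree}

Let $W_n$ be the automorphism group of the rooted tree of words over $A$ of length at most $n$. It has order $2^{2^n-1}$, and its exponent divides $2^n$. Let $\sigma$ be the automorphism which changes only the first letter. For $u,v\in W_n$, let $(u,v)\in W_{n+1}$ send $pt$ to $p(t\cdot u)$ and $qt$ to $q(t\cdot v)$. Each element of $W_{n+1}$ has a unique expression $(u,v)\sigma^i$ with $i\in\{0,1\}$, and $\sigma(u,v)\sigma=(v,u)$.

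The action of $F$ gives a homomorphism $\pi_n:F\to W_n$, and $K_n=\pi_n(F)$. As $K_n$ is finite, each of its elements is the image of a word. To compare two alphabets we identify their odd letters with each other, and likewise their even letters.

The group $J_n\subset W_n$ is defined in \cite{Ma} by a recursion. We need only the following properties of it.

\begin{theo}\label{known}
{\rm \cite{Ma}} Let $p$ and $q$ be positive. Then $K_n\subset J_n$ and $|J_n|=2^{\lceil (2^n+3n)/6\rceil}$.
\end{theo}

\section{The transformation group of the Kolakoski automata}\label{group}

This section contains the proof of Theorem~\ref{mac}. We begin with a dihedral quotient of $K_n$. This quotient, and the identities used in Lemma~\ref{adic}, are due to MacAulay \cite{Ma}. We include short proofs.

For $w\in F$ put
\[
\delta(w)=s(E(w,p))-s(E(w,q)),\qquad \Delta(w)=\bigl(\delta(w),(-1)^{\ell(w)}\bigr).
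\]
By (\ref{coc}) we have $\delta(vw)=\delta(v)+(-1)^{\ell(v)}\delta(w)$. So $\Delta$ is a homomorphism from $F$ to the dihedral group $D=\ZZ\rtimes\{\pm1\}$, whose product is $(y,e)(z,e')=(y+ez,ee')$. On the generators, $\Delta([x])=(x(p-q),-1)$.

For an integer $d$, let $\Phi_d$ be the automorphism of $D$ given by
\[
\Phi_d(y,1)=(-y,1),\qquad \Phi_d(y,-1)=(d-y,-1).
\]
Put $c=p^2-q^2$, an odd integer. Then $\Phi_c$ exchanges $\Delta([p])$ and $\Delta([q])$, and therefore
\begin{equation}\label{swap}
\Delta(\bar w)=\Phi_c(\Delta(w))\qquad\text{for all } w\in F.
\end{equation}

\begin{lemma}\label{adic}
If $w\in F$ acts trivially on $A^{2k}$, then $2^k$ divides $s(w)$ and $\delta(w)$.
\end{lemma}
\proofstart The case $k=0$ is trivial. Assume the result for $k$, and let $w$ act trivially on $A^{2k+2}$. For $x,y\in A$ the element $E(w,xy)$ acts trivially on $A^{2k}$. Hence $s_{xy}=s(E(w,xy))$ is divisible by $2^k$.

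The element $u=E(w,p)$ has even length, and $E(w,q)=\bar u$. By (\ref{swap}) we get $\delta(\bar u)=-\delta(u)$, that is,
\[
s_{pp}+s_{qp}=s_{pq}+s_{qq}.
\]
Together with Lemma~\ref{basic} this gives
\begin{align*}
(p+q)^2s(w)&=s_{pp}+s_{pq}+s_{qp}+s_{qq}=2(s_{pp}+s_{qp}),\\
(p+q)\,\delta(w)&=s_{pp}+s_{pq}-s_{qp}-s_{qq}=2(s_{pq}-s_{qp}).
\end{align*}
Since $p+q$ is odd, $2^{k+1}$ divides $s(w)$ and $\delta(w)$.\proofend

For $n\geq 1$ let $D_n=(\ZZ/2^{\lfloor n/2\rfloor}\ZZ)\rtimes\{\pm1\}$. The automorphisms $\Phi_d$ pass to $D_n$. By Lemma~\ref{adic}, $\Delta$ induces a homomorphism $\Delta_n:K_n\to D_n$. It is onto, because $\Delta([p][q]^{-1})=((p-q)^2,1)$ and $p-q$ is odd. Let $N_n$ be its kernel.

We now choose convenient generators of $K_n$. Put
\[
g_n=\bigl(\pi_{n-1}([p]),\pi_{n-1}([q])\bigr),
\]
so that $\pi_n([x])=g_n^x\sigma$. Take an integer $m$ with $m(p-q)\equiv 1 \pmod{2^n}$, and define
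\[
\gamma=([p][q]^{-1})^m,\qquad \rho=\gamma^{-p}[p].
\]
Then $\pi_n(\gamma)=g_n$ and $\pi_n(\rho)=\sigma$. Thus $K_n$ is generated by $g_n$ and $\sigma$.

\begin{lemma}\label{normal}
For every odd integer $k$, the group $N_n$ is the normal closure of $(g_n^k\sigma)^2$ in $K_n$. It is also the subgroup generated by the squares of the elements of $K_n$ which change the first letter.
\end{lemma}
\proofstart An element which changes the first letter is sent by $\Delta_n$ to some $(y,-1)$, so its square lies in $N_n$. These squares generate a normal subgroup containing $(g_n^k\sigma)^2$. It therefore suffices to show that the normal closure $M$ of $(g_n^k\sigma)^2$ has index at most $|D_n|$.

Modulo $M$, conjugation by $\sigma$ inverts $g_n^k$. It also inverts $g_n$, which is a power of $g_n^k$. So the index of $M$ is at most twice the order of $g_n$. By Lemma~\ref{bound}, applied to the two components of $g_n$, this order divides $2^{\lceil (n-1)/2\rceil}=2^{\lfloor n/2\rfloor}$.\proofend

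The next proposition shows that (\ref{swap}) is the only constraint linking the two halves of the tree. As is usual for branch groups \cite{BGS}, we use a relation to produce elements supported on one half. Here the relation is $\pi_n(\rho^2)=1$.

\begin{prop}\label{structure}
For all $n\geq 1$,
\[
K_{n+1}=\bigl\{(u,v)\sigma^i\ ;\ u,v\in K_n,\ i\in\{0,1\},\ \Delta_n(v)=\Phi_c(\Delta_n(u))\bigr\}.
\]
\end{prop}
\proofstart Since $\sigma\in K_{n+1}$, it is enough to determine the subgroup $S$ of $K_{n+1}$ which fixes the first letter. It is generated by $g_{n+1}$ and $\sigma g_{n+1}\sigma$, that is, by $(\pi_n([p]),\pi_n([q]))$ and $(\pi_n([q]),\pi_n([p]))$. Hence
\begin{equation}\label{stab}
S=\bigl\{(\pi_n(w),\pi_n(\bar w))\ ;\ w\in F\bigr\}.
\end{equation}
By (\ref{swap}), every $(u,v)\in S$ satisfies $\Delta_n(v)=\Phi_c(\Delta_n(u))$.

For the converse let $M=\{u\ ;\ (u,1)\in S\}$. This is a normal subgroup of $K_n$, because the first projection of $S$ is onto $K_n$. We have $\bar\gamma=\gamma^{-1}$, so
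\[
\bar\rho=\gamma^p[q],\qquad \pi_n(\bar\rho)=g_n^{p+q}\sigma .
\]
Taking $w=\bar\rho^{\,2}$ in (\ref{stab}) shows that $((g_n^{p+q}\sigma)^2,1)\in S$. As $p+q$ is odd, Lemma~\ref{normal} gives $N_n\subset M$.

Now let $u,v\in K_n$ satisfy $\Delta_n(v)=\Phi_c(\Delta_n(u))$. By (\ref{stab}) there is $u'\in K_n$ with $(u',v)\in S$. Then $\Delta_n(u')=\Delta_n(u)$, so $uu'^{-1}\in N_n\subset M$. Consequently $(u,v)=(uu'^{-1},1)(u',v)$ belongs to $S$.\proofend

\noindent{\bf Proof of Theorem \ref{mac}.} Put $l_n=\log_2|K_n|$. We have $l_1=1$, and Proposition~\ref{structure} gives $|K_{n+1}|=2|K_n|^2/|D_n|$. Thus
\[
l_{n+1}=2l_n-\lfloor n/2\rfloor .
\]
By induction $l_n=(2^n+3n+1)/6$ for odd $n$, and $l_n=(2^n+3n+2)/6$ for even $n$. This is the announced order, and Theorem~\ref{known} gives $K_n=J_n$.

Consider now a second alphabet $\{p',q'\}$, and mark the objects attached to it with a prime. We construct a conjugacy level by level, as Pink \cite{Pi} does for iterated monodromy groups. Clearly $K_1=K_1'$. Suppose that $h^{-1}K_nh=K_n'$ with $h\in W_n$.

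By the second assertion of Lemma~\ref{normal}, $h^{-1}N_nh=N_n'$. So there is an automorphism $\theta$ of $D_n$ such that
\[
\theta(\Delta_n(u))=\Delta'_n(h^{-1}uh)\qquad\text{for all }u\in K_n .
\]
It preserves the second coordinate. Hence $\theta(y,1)=(ay,1)$ and $\theta(y,-1)=(ay+b,-1)$ for some integers $a$ and $b$, with $a$ odd. It follows that $\theta\Phi_c\theta^{-1}=\Phi_d$, where $d=ac+2b$ is odd. By Proposition~\ref{structure}, the conjugate of $K_{n+1}$ by $(h,h)$ is
\[
L=\bigl\{(u,v)\sigma^i\ ;\ u,v\in K'_n,\ i\in\{0,1\},\ \Delta'_n(v)=\Phi_d(\Delta'_n(u))\bigr\}.
\]

Since $d$ and $c'$ are odd, we can write $d-c'=2z$. Choose $k\in K'_n$ with $\Delta'_n(k)=(z,1)$. Conjugation by $(1,k)$ sends $(u,v)$ to $(u,k^{-1}vk)$, and
\[
(-z,1)(y,-1)(z,1)=(y-2z,-1).
\]
So it carries the subgroup of $L$ fixing the first letter onto the corresponding subgroup of $K'_{n+1}$. It also sends $\sigma$ to $(k,k^{-1})\sigma$, which lies in $K'_{n+1}$ by Proposition~\ref{structure}. Hence it carries $L$ onto $K'_{n+1}$.\proofend

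\subsection*{A remark on the limit group}

Let $K_\infty$ be the inverse limit of the groups $K_n$. It is the closure of the image of $F$ in the automorphism group $W_\infty$ of the infinite binary tree. It is {\it self-similar}: if $(u,v)\sigma^i\in K_\infty$, then $u,v\in K_\infty$. A self-similar group is {\it weakly regular branch} if it is transitive on every level and has a non-trivial normal subgroup $B$ such that $(u,v)\in B$ for all $u,v\in B$ (see \cite{BGS}).

\begin{coro}
The group $K_\infty$ is weakly regular branch. Its Hausdorff dimension $\lim_n \log|K_n|/\log|W_n|$ is $1/6$. Its conjugacy class in $W_\infty$ does not depend on $p$ and $q$.
\end{coro}
\proofstart The dimension follows from Theorem~\ref{mac}. The sets of elements of $W_\infty$ which conjugate $K_n$ to $K'_n$ are non-empty, closed and nested, so they have a common point.

Transitivity on each level follows by induction from (\ref{stab}) and $\sigma\in K_n$. By Lemma~\ref{adic}, the maps $s$, $\delta$ and $\Delta$ induce continuous maps on $K_\infty$, with $\ZZ$ replaced by the $2$-adic integers $\ZZ_2$. For $h=(u,v)\sigma^i\in K_\infty$ we have, by density,
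\[
(p+q)s(h)=s(u)+s(v),\qquad \delta(h)=s(u)-s(v).
\]
Let $B=\ker s\cap\ker\Delta$. If $u,v\in B$, then $(u,v)\in K_\infty$ by Proposition~\ref{structure}, and the two formulas show that $(u,v)\in B$.

If $B$ were trivial, the subgroup fixing the first letter would embed in $\ZZ_2^2$ and would be abelian. But by (\ref{stab}) it maps onto $K_4$, and hence onto the non-abelian group $D_4$.\proofend

\section{The case of words of odd length and odd sum}\label{odd}

We say that $w\in F$ is {\it doubly odd} if $\ell(w)$ and $s(w)$ are both odd. This property is preserved by conjugation and by inversion.

\subsection{A distinguished orbit}

MacAulay \cite{Ma} showed that for odd $n\geq 3$ a doubly odd word has exactly two orbits of maximal length on $A^n$. Like him, we descend two levels at a time by squaring. We need a form of the argument which singles out one orbit, so that every symmetry has to preserve it.

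\begin{lemma}\label{square}
Let $u\in F$. The number of $t\in A^2$ such that $E(u^2,t)$ is doubly odd is two if $u$ is doubly odd, and zero otherwise.
\end{lemma}
\proofstart Recall that $\ell(E(u^2,xy))=s(E(u^2,x))$. If $\ell(u)$ is even, then $E(u^2,x)=E(u,x)^2$ has even sum, and no $t$ qualifies.

If $\ell(u)$ is odd, then $E(u^2,x)=E(u,x)E(u,\bar x)$. Lemma~\ref{basic} gives
\[
\ell(E(u^2,xy))=(p+q)s(u),\qquad s(E(u^2,xp))+s(E(u^2,xq))=(p+q)^2s(u).
\]
If $s(u)$ is even, again no $t$ qualifies. If $s(u)$ is odd, then for each $x$ there is exactly one $y$ such that $E(u^2,xy)$ is doubly odd.\proofend

For $w\in F$ and $j\geq 0$ we define
\[
O_j(w)=\bigl\{t\in A^{2j}\ ;\ E(w^{2^j},t)\text{ is doubly odd}\bigr\}.
\]

\begin{prop}\label{orbit}
Let $w\in F$ be doubly odd and let $j\geq 0$.
\begin{enumerate}
\item $O_j(w^{-1})=O_j(w)$, and $O_j(v^{-1}wv)=O_j(w)\cdot v$ for all $v\in F$.
\item The prefix of length $2j$ of any element of $O_{j+1}(w)$ belongs to $O_j(w)$.
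\item If $t\in O_j(w)$ and $x\in A$, then the orbit of $tx$ under $w$ has length $2^{j+1}$.
\item The set $O_j(w)$ is a single orbit of $w$, of length $2^j$.
\end{enumerate}
\end{prop}
\proofstart Put $u=w^{2^j}$ and let $t\in A^{2j}$. By Lemma~\ref{bound} we have $t\cdot u=t$. So (\ref{coc}) gives
\[
E(u^{-1},t)=E(u,t)^{-1},\qquad E(v^{-1}uv,t\cdot v)=E(v,t)^{-1}E(u,t)E(v,t).
\]
This proves 1.

For $t'\in A^2$ we have $E(u^2,tt')=E(E(u,t)^2,t')$. By Lemma~\ref{square}, the word $t$ has two extensions in $O_{j+1}(w)$ if $t\in O_j(w)$, and none otherwise. This proves 2. Since $O_0(w)=\{\epsilon\}$, it also shows that $|O_j(w)|=2^j$.

If $t\in O_j(w)$, then $\ell(E(u,t))$ is odd, so $(tx)\cdot u=t\bar x$. The length of the orbit of $tx$ therefore does not divide $2^j$. It divides $2^{j+1}$ by Lemma~\ref{bound}, which proves 3.

Finally, $O_{j+1}(w)$ is invariant under $w$, by 1 with $v=w$. By 2 and 3, each of its elements has an orbit of length at least $2^{j+1}=|O_{j+1}(w)|$. So it is a single orbit. As $O_0(w)$ is a single point, this proves 4.\proofend

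\subsection{The central sequence}

Let $u\in F$ be doubly odd. By Lemma~\ref{basic}, the elements $E(u,p)$ and $E(u,q)$ both have odd length, and exactly one of them has odd sum. Hence there is a unique infinite sequence $\kappa=\kappa_1\kappa_2\cdots$ over $A$ such that $E(u,\kappa_1\cdots\kappa_i)$ is doubly odd for all $i\geq 0$. We call it the {\it central sequence} of $u$.

\begin{lemma}\label{central}
Let $u$ be doubly odd, with central sequence $\kappa$. If $t\in A^{n+2}$ satisfies $t\cdot u=\bar t$, then $t$ begins with $\kappa_1\cdots\kappa_n$.
\end{lemma}
\proofstart Since $u$ changes every letter of $t$, the length of $E(u,t_1\cdots t_i)$ is odd for $0\leq i\leq n+1$. The sum of $E(u,t_1\cdots t_i)$ is the length of $E(u,t_1\cdots t_{i+1})$. So $E(u,t_1\cdots t_i)$ is doubly odd for $0\leq i\leq n$, and $t_i=\kappa_i$ for $1\leq i\leq n$ by induction.\proofend

\section{Palindromes and orbits of maximal length}\label{palin}

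\subsection{Reversal}

Let $w\mapsto w^*$ be the automorphism of $F$ which inverts both generators. If $w$ is a word, then $w^*$ is the inverse of its reversal. So a word $w$ is a palindrome if and only if $w^*=w^{-1}$. The next lemma describes an expansion read from right to left.

\begin{lemma}\label{rev}
For all $w\in F$, $t\in A^*$ and $j\geq 0$,
\[
\bar t\cdot w^*=\overline{t\cdot w},\qquad E(w^*,\bar t)=E(w,t)^*,\qquad O_j(w^*)=\overline{O_j(w)} .
\]
\end{lemma}
\proofstart Suppose first that $t=x$ is a letter. The first identity holds because $\ell(w^*)=-\ell(w)$. In the second identity both sides are cocycles, and by (\ref{coc}) they agree on the generators:
\[
E([y]^{-1},\bar x)=E([y],x)^{-1}=[x]^{-y}=E([y],x)^* .
\]
Both identities extend to all $t$ by induction, using (\ref{sec}). The third follows from the second, because $*$ only changes the signs of the length and of the sum.\proofend

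\subsection{A remark on symmetric smooth sequences}

In this subsection, which is not used afterwards, $p$ and $q$ are positive. A sequence $x\in A^{\ZZ}$ is {\it smooth} if run-length encoding can be applied to it indefinitely without leaving $A^{\ZZ}$. Mitchell, Walton and Whittaker \cite{MWW} define letter frequencies by averaging over the windows $[-N,N]$. Their {\it weak Keane conjecture} states that both letters have frequency $1/2$ in some smooth sequence. They prove it for the alphabets $\{1,8n\}$ with $n$ odd.

With this definition of frequency, smooth palindromes (studied over $\{1,2\}$ in \cite{BL}) give the statement for every alphabet of mixed parity. The argument relies on the symmetry of the windows, and says nothing about one-sided frequencies.

\begin{prop}
There is a smooth sequence $x\in A^{\ZZ}$ such that $x_{-1-i}=\bar x_i$ for all $i$. In particular each letter occurs exactly $N$ times in $x_{-N}\cdots x_{N-1}$.
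\end{prop}
\proofstart Let $Y$ be the compact set of $y\in A^{\ZZ}$ with $y_0=p$ and $y_{-i}=y_i$ for all $i$. For $y\in Y$, let $Ty$ be the sequence whose run number $i$ has length $y_i$, where run number $0$ consists of letters $p$ and is centred at the origin. This is possible because $p$ is odd. The map $T:Y\to Y$ is continuous, so there is $y\in\bigcap_k T^k(Y)$. This sequence is smooth, and so is $\bar y$.

Let $z$ be a sequence with run lengths $\bar y_i$, whose run number $0$ occupies the positions $-q/2,\ldots,q/2-1$. Then $z_{-1-i}=z_i$ for all $i$. Let $x$ be a sequence with run lengths $z_i$, whose run number $0$ starts at the origin. It is smooth, and its runs number $i$ and $-1-i$ have the same length and opposite letters.\proofend

\subsection{An application to Shen's conjectures}

A palindrome of even length has even sum. So in the next statement $w$ is doubly odd.

\begin{prop}\label{pal}
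Let $u$ be a doubly odd palindrome with central sequence $\kappa$. Let $v$ be a palindrome of even length, possibly empty, and put $w=uv$. Then
\[
\kappa_1\cdots\kappa_{2j}\in O_j(w)\qquad\text{for all } j\geq 0 .
\]
Consequently, for every $n$, the orbit of $\kappa_1\cdots\kappa_n$ under $w$ has length $2^{\lceil n/2\rceil}$.
\end{prop}
\proofstart Fix $j$ and put $O=O_{j+1}(w)$. By Lemma~\ref{rev} we can define a permutation $r$ of $A^{2j+2}$ by
\[
r(t)=\overline{t\cdot u}=\bar t\cdot u^{-1}.
\]
We have $u^{-1}wu=vu$ and $(vu)^*=v^{-1}u^{-1}=w^{-1}$. So Proposition~\ref{orbit} and Lemma~\ref{rev} give
\[
r(O)=\overline{O_{j+1}(vu)}=O_{j+1}(w^{-1})=O .
\]
Moreover $r$ reverses the action of $w$:
\[
r(t\cdot w)=\bar t\cdot w^*u^{-1}=\bar t\cdot u^{-1}v^{-1}u^{-1}=r(t)\cdot w^{-1}.
\]

Take $t\in O$. Since $O$ is a single orbit, $r(t)=t\cdot w^k$ for some integer $k$. Now $r$ preserves the first letter, because $u$ has odd length, whereas $w$ changes it. Hence $k$ is even, say $k=2i$. The word $t'=t\cdot w^i$ belongs to $O$, and
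\[
r(t')=r(t)\cdot w^{-i}=t\cdot w^{2i}w^{-i}=t' .
\]
This means that $t'\cdot u=\overline{t'}$. By Lemma~\ref{central}, $t'$ begins with $\kappa_1\cdots\kappa_{2j}$. By part 2 of Proposition~\ref{orbit}, this prefix belongs to $O_j(w)$.

The lengths of the orbits follow from part 4 of Proposition~\ref{orbit} when $n$ is even, and from part 3 when $n$ is odd.\proofend

\noindent{\bf Proof of Theorem \ref{shen}.} We apply Proposition~\ref{pal} with $u=w=[p]$ and $v$ empty.

Let $p=1$. Then $E([1],1)=[1]$, so the central sequence of $[1]$ is $111\cdots$. Therefore the orbit of $1^{2j-1}$ has length $2^j$. Moreover $1^{2j}\in O_j([1])$, so $E(1^{2^j},1^{2j})$ has odd length, and also odd sum.

Let $p=-1$. Then
\[
E([p],p)=[p]^{-1},\qquad E([p]^{-1},q)=E([p],p)^{-1}=[p].
\]
Both elements are doubly odd, so the central sequence of $[p]$ is $pqpq\cdots$. Its prefix $t$ of length $2j-1$ therefore has an orbit of length $2^j$. The expansions of $[p]$ along the central sequence all have odd length, so $t\cdot[p]=\bar t$. Thus the other alternating word $\bar t$ lies on the same orbit.\proofend

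\end{document}
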